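\documentclass[aps,prb,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Repeated reentrant localization of an entire spectrum via magic-angle cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A growing quasiperiodic potential can release states that it has already localized. For a chain of weakly coupled dimers, this was recently proved for one third of one band, in a single window with undetermined edges. We prove that it can happen to the entire spectrum, and any number of times. For each $N$ we give a nearest-neighbor chain with $2N+1$ sites per cell, fixed hoppings, and a fixed onsite profile. As the strength of the profile grows, every state passes through exactly $2N+1$ transitions. Outside narrow transition layers, the spectrum is alternately purely absolutely continuous and Anderson localized, for almost every frequency and phase. The recoveries sit at the zeros of a Legendre polynomial, and no smaller cell allows as many simultaneous cancellations. For the dimer chain, the same method proves that the whole lower band recovers, locates all transitions, and gives the asymptotically sharp range of hoppings in which reentrance occurs.
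\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Interference in a disordered lattice can stop a wave from spreading \cite{Anderson}. With a quasiperiodic potential, this can set in at a finite strength even in one dimension. In the Aubry-Andr\'e (AA) chain all states localize at one threshold, and a stronger potential never reverses the change \cite{AA,Jit}. Generalized chains can have mobility edges, which Avila's global theory \cite{Avila} sometimes determines exactly \cite{mosaic,WXYZZ}.

Reentrant localization is the return of extended states beyond a first threshold. It was found numerically in a dimerized chain \cite{Roy}, and related effects have been seen in photonic structures \cite{Goblot,Vaidya}. Later numerical work found multiple returns \cite{Padhan,ChangPRA} and an extended-localized-extended-localized sequence \cite{Wei}. Wang et al.\ \cite{Wang} traced the recovery in a trimer ladder to a cancellation of the potential within a molecular orbital.

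Analytical results are recent. Chang et al.\ \cite{Chang} derived a three-branch form of the complexified Lyapunov exponent of dimer chains. It gives a criterion for the recovery of states near a gap edge, which they checked numerically. Reference~\cite{spacer} certifies repeated alternation between critical and localized behavior for a fraction of the spectrum, as the energies of spacer sites are varied.

The closest work is that of Yildiz and Tanatar \cite{YT}. They consider dimers with a strong bond $b$, a weak bond $a=b\eta^p$ with $1<p<2$, and a small relative modulation $\eta$. Near the cancellation point they prove that a central third of the lower band is subcritical, meaning that its exponent vanishes on a strip of complex phases. This is one sixth of all states. They also prove positive exponents at one earlier coupling and at large couplings. The rest of the band and the window edges are treated numerically, and the spectral type is not determined.

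We go beyond these results in three ways. First, we determine the exponent of a class of weakly coupled cells, up to a small uniform error, at every coupling and every spectral energy. We also count the transitions of each state exactly. Second, we find cells in which the potential cancels in all orbitals at once, at $N$ different couplings. The entire spectrum then recovers $N$ times. We know of no earlier proof of even one such recovery under a fixed-profile sweep. Third, we show that the dimer chain is reentrant, asymptotically, precisely when $\eta^2/4<a/b<(1-\sqrt3/2)\eta$, and that its whole lower band takes part.

Section~\ref{sec:model} defines the chains and explains the cancellation. Section~\ref{sec:branches} relates the Lyapunov branches to the spectral type. Section~\ref{sec:regime} states the main results, and Sec.~\ref{sec:finite} treats the parameters simulated in Ref.~\cite{YT}. Section~\ref{sec:discussion} describes the limits of the results. The appendices contain the proofs.

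\section{Model and magic-angle mechanism}
\label{sec:model}

Each cell $m\in\mathbb Z$ has sites $j=0,\dots,n$, with $n\ge1$. The Hamiltonian is
\begin{align}
 H&=\bigoplus_m\bigl[bX+\lambda(Z+\eta W\cos\theta_m)\bigr]+aK,
 \label{eq:H}\\
 K&=\sum_m|m,n\rangle\langle m+1,0|+\mathrm{H.c.},\nonumber
\end{align}
where $\theta_m=2\pi\beta m+\phi$ and $\beta$ is irrational. The nonzero entries of the cell matrices are
\begin{gather}
 X_{j-1,j}=X_{j,j-1}=\sqrt{j(n+1-j)},\nonumber\\
 Z_{jj}=n-2j,\qquad W_{jj}=w_j\in\mathbb R.
\end{gather}
We fix $a,b,\eta>0$ and vary only $\lambda>0$. All hoppings join nearest neighbors, and $\lambda$ multiplies one fixed onsite profile. The dimer chain of Ref.~\cite{YT} is the case $n=1$, $w=(3,-1)$. We write
\begin{equation}
 r=a/b,\qquad\Omega=\sqrt{b^2+\lambda^2},\qquad\lambda=b\tan\alpha .
\end{equation}

\subsection{Projected ratio in each band}

The matrices $X=2S_x$ and $Z=2S_z$ represent a spin $n/2$, as in the state-transfer chain of Ref.~\cite{Christandl}. The unmodulated cell is therefore a spin in a tilted field,
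\begin{equation}
 H_0=bX+\lambda Z=\Omega\,U_\alpha ZU_\alpha^{-1},
\end{equation}
where $U_\alpha=e^{-i(\pi/2-\alpha)S_y}$. Its levels are $(n-2k)\Omega$, with real orbitals $\psi_k=U_\alpha|k\rangle$ for $k=0,\dots,n$. For small $r$ and $\eta$ the spectrum of $H$ lies near these levels. We call the part near level $k$ band $k$.

The modulation felt by orbital $k$ is $\eta\lambda g_k\cos\theta_m$, where
\begin{equation}
 g_k(\alpha)=\langle k|W_\alpha|k\rangle,\qquad
 W_\alpha=U_\alpha^{-1}WU_\alpha .
\end{equation}
The projected hopping is $a\psi_k(0)\psi_k(n)$. The corner entry of $(E-H_0)^{-1}$ equals $\tau/\det(E-H_0)$, where $\tau=n!\,b^n$ is the product of the bonds in a cell. Its residue at level $k$ gives
\begin{equation}
 |\psi_k(0)\psi_k(n)|=\binom nk\Bigl(\frac{\cos\alpha}{2}\Bigr)^{n}.
\end{equation}
The AA ratio of the modulation to twice the hopping is then
\begin{equation}
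 \rho_k=\frac{\eta}{r}\,
 \frac{2^{n-1}\sin\alpha\,|g_k(\alpha)|}{\binom nk\cos^{n+1}\alpha}.
 \label{eq:rho}
\end{equation}
We take this as the definition of $\rho_k$. The results below concern the full chain, with no projection.

\subsection{Cancellation in all bands at once}
\label{sec:magic}

Choose the alternating binomial pattern
\begin{equation}
 n=2N,\qquad w_j=(-1)^j\binom nj .
 \label{eq:binomial}
\end{equation}
Under spin rotations, the cell matrices split into irreducible tensors of ranks $0,\dots,n$. Each rank occurs once and has one diagonal component. The $n$ independent matrices $1,Z,\dots,Z^{n-1}$ contain only ranks below $n$, so they span the diagonal components of those ranks. Moreover, $\tr(WZ^l)=0$ for $l<n$, because an $n$th finite difference annihilates polynomials of lower degree. Hence $W$ is the diagonal component of rank $n$.

After a rotation by $\vartheta$, the diagonal part of this component is multiplied by the Legendre polynomial $P_n(\cos\vartheta)$ \cite{Edmonds}. Therefore
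\begin{equation}
 g_k(\alpha)=(-1)^k\binom nk P_n(\sin\alpha).
 \label{eq:legendre}
\end{equation}
For rank two, the vanishing of this factor is the magic-angle effect of magnetic resonance \cite{LG}. Here the binomial coefficients in Eqs.~\eqref{eq:rho} and \eqref{eq:legendre} also cancel, so all bands share one ratio,
\begin{equation}
 \rho(\lambda)=\frac{2^{n-1}\eta\lambda\Omega^n}{ab^n}
 \,\bigl|P_n(\lambda/\Omega)\bigr| .
 \label{eq:common}
\end{equation}
The polynomial $P_{2N}$ has $N$ simple zeros $z_1<\dots<z_N$ in $(0,1)$ and is nonzero at $0$ and $1$. The ratio thus vanishes at the $N$ couplings
\begin{equation}
 \lambda_i^*=\frac{bz_i}{\sqrt{1-z_i^2}} .
 \label{eq:stars}
\end{equation}
For $N=1$ the cell is a trimer with equal bonds $\sqrt2\,b$, $w=(1,-2,1)$, and $\rho=\eta\lambda|2\lambda^2-b^2|/(ab^2)$.

No smaller cell has $N$ isolated couplings at which all orbitals cancel. To see this, take any cell $T+\lambda D$ with $q$ sites, where $T$ consists of nonzero nearest-neighbor bonds and $D$ is diagonal. Its levels are simple. By the Vandermonde determinant, a diagonal $W$ has zero mean in every orbital exactly when
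\begin{equation}
 \tr\bigl[W(T+\lambda D)^l\bigr]=0,\qquad 0\le l\le q-1 .
\end{equation}
A closed walk in the cell has an even number of hops. The trace is therefore a polynomial in $\lambda$ of degree at most $l$ and parity $(-1)^l$. Unless it vanishes identically, it has at most $\lfloor l/2\rfloor$ positive zeros. Isolated cancellation at $N$ positive couplings thus requires $q\ge2N+1$, and Eq.~\eqref{eq:binomial} attains this bound.

\section{Lyapunov branches and spectral type}
\label{sec:branches}

\subsection{Transfer matrix and signed intercept}

Let $p(s)=\det(E-H_0-sW)$. Denote by $p_0$, $p_n$, and $p_{0n}$ the same determinant with site $0$, site $n$, or both removed. For a solution of $Hu=Eu$, the vector $v_m=(u_{m,0},u_{m-1,n})^T$ obeys $v_{m+1}=M(\theta_m)v_m$, where
\begin{equation}
 M(\theta)=\frac1{a\tau}
 \begin{pmatrix}p&-ap_0\\ap_n&-a^2p_{0n}\end{pmatrix},
 \quad s=\eta\lambda\cos\theta,
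 \label{eq:M}
\end{equation}
and $\det M=1$. Let $\mathcal M_l$ be the product over $l$ consecutive cells, and let $\langle\cdot\rangle$ be the average over the real phase. The exponent per cell at imaginary phase $h$ is
\begin{equation}
 L(E,h)=\lim_{l\to\infty}\frac1l
 \bigl\langle\ln\|\mathcal M_l(\phi+ih)\|\bigr\rangle .
\end{equation}
It is nonnegative, even, convex, and piecewise linear in $h$, with integer slopes \cite{Avila}. If it is positive and flat at $h=0$, the cocycle is uniformly hyperbolic \cite{Avila}, and $E$ lies outside the spectrum \cite{Johnson}.

Following Refs.~\cite{Chang,YT}, we use the intercept
\begin{equation}
 c_1(E,\lambda)=\inf_{h\ge0}\,[L(E,h)-h].
 \label{eq:c1}
\end{equation}
On the spectrum, the facts just quoted give
\begin{equation}
 L(E,0)=\max\{0,c_1\}.
\end{equation}
A spectral energy is subcritical if $c_1<0$, and then $L(E,h)=0$ for $|h|\le-c_1$. It is critical if $c_1=0$ and supercritical if $c_1>0$. By convexity, any segment of slope one has intercept $c_1$.

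\subsection{Extended and localized spectrum}
\label{sec:type}

The sign of $c_1$ determines the spectral type in the following sense. Fix the cell and $a,b,\eta,\lambda$.

(i) For every irrational $\beta$ and almost every $\phi$, the spectrum of $H$ is purely absolutely continuous on the set $c_1<0$.

(ii) For every $\phi$ and almost every $\beta$, the spectrum of $H$ on the set $c_1>0$ is pure point, with exponentially decaying eigenfunctions.

The corresponding statements are known for scalar Schr\"odinger operators. Appendix~\ref{app:type} adapts the known arguments to chains with several sites per cell.

\section{Reentrant regime}
\label{sec:regime}

\subsection{Exponent and number of transitions}
\label{sec:general}

The small parameter of our analysis is
\begin{equation}
 \delta=r+\eta^2/r .
\end{equation}
Fix $n$, $W$, and a band $k$ with $w_k\ne0$. There are constants $\delta_0,C>0$, depending only on $n$ and $W$, with the following property. If $\delta\le\delta_0$, then for every irrational $\beta$, every $\lambda>0$, and every spectral energy in band $k$,
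\begin{equation}
 \begin{aligned}
 |c_1-\ln\rho_k|&\le C\delta&&\text{if }\rho_k\ge1/4,\\
 c_1&<0&&\text{if }\rho_k<1/4 .
 \end{aligned}
 \label{eq:main}
\end{equation}
In particular, the AA formula holds uniformly, including at the band edges:
\begin{equation}
 \bigl|L(E,0)-\max\{0,\ln\rho_k\}\bigr|\le C\delta .
\end{equation}

To follow a state as $\lambda$ changes, we label it by the integrated density of states $\mathcal N_\lambda$. For $0<\nu\le1$, the energy
\begin{equation}
 E_\nu(\lambda)=\inf\{E:\mathcal N_\lambda(E)\ge\nu\}
\end{equation}
belongs to the spectrum and stays in one band. A transition of the state $\nu$ is a zero of $\lambda\mapsto c_1(E_\nu(\lambda),\lambda)$.

Suppose in addition that $g_k(0)\ne0$ and that $g_k$ has exactly $N\ge0$ zeros in $(0,\pi/2)$, all simple. Assume that
\begin{equation}
 r+\eta^2/r\le\delta_0,\qquad r/\eta\le\delta_0 .
 \label{eq:regime}
\end{equation}
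This includes $r=\eta^p$ with $1<p<2$ and small $\eta$. Then $\rho_k=1$ has exactly $2N+1$ solutions $\lambda_1<\dots<\lambda_{2N+1}$. Every state of the band has exactly $2N+1$ transitions $\lambda_i(\nu)$ on $0<\lambda<\infty$, and
\begin{equation}
 |\lambda_i(\nu)-\lambda_i|\le C\eta b .
 \label{eq:count}
\end{equation}
The state starts subcritical, and $c_1$ changes sign at each transition. Outside the layers $|\lambda-\lambda_i|\le C\eta b$, the intercept has the sign of $\ln\rho_k$ at every spectral energy of the band.

Appendix~\ref{app:bounds} proves these statements. We move to an imaginary phase at which the first harmonic dominates the cell determinant, a device familiar from Refs.~\cite{SS,MSW}. At that height the expansion in the weak bond converges with no small denominators. It expresses $c_1-\ln\rho_k$ as the real part of a small holomorphic function of energy and coupling. Cauchy's estimate then bounds its derivatives, which excludes additional transitions.

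\subsection{Repeated recovery of the entire spectrum}
\label{sec:whole}

For the pattern \eqref{eq:binomial}, Eq.~\eqref{eq:legendre} verifies the hypotheses in all $2N+1$ bands. By Eq.~\eqref{eq:common}, the bands also share the couplings $\lambda_i$. This gives our main result.

\emph{Let $N\ge1$, and take the chain \eqref{eq:H} with the pattern \eqref{eq:binomial}, in the regime \eqref{eq:regime}, at any irrational frequency. Every state has exactly $2N+1$ transitions. Outside the layers $|\lambda-\lambda_i|\le C\eta b$, the entire spectrum is subcritical on}
\begin{equation}
 (0,\lambda_1),\ (\lambda_2,\lambda_3),\ \dots,\
 (\lambda_{2N},\lambda_{2N+1}),
 \label{eq:metal}
\end{equation}
\emph{and the entire spectrum is supercritical on}
\begin{equation}
 (\lambda_1,\lambda_2),\ (\lambda_3,\lambda_4),\ \dots,\
 (\lambda_{2N+1},\infty).
 \label{eq:insulator}
\end{equation}
\emph{At each coupling of the first kind, $H$ is purely absolutely continuous for almost every $\phi$. At each coupling of the second kind, and for each $\phi$, $H$ has a basis of exponentially decaying eigenfunctions for almost every $\beta$.}

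The $i$th recovery window $(\lambda_{2i},\lambda_{2i+1})$ contains $\lambda_i^*$. Linearizing Eq.~\eqref{eq:common} and using Eq.~\eqref{eq:count}, its half-width for any state is
\begin{equation}
 \frac a\eta\,
 \frac{(1-z_i^2)^{N-1}}{2^{2N-1}z_i|P_{2N}'(z_i)|}
 \,\bigl[1+O(\delta+r/\eta)\bigr].
\end{equation}
The transition layers occupy a fraction $O(\eta^2/r)$ of this width. Mobility edges can occur only inside them.

\subsection{Phase diagram of the dimer chain}
\label{sec:dimer}

For $n=1$ and $w=(3,-1)$, the upper and lower bands have $g_\pm=1\pm2\sin\alpha$ and
\begin{equation}
 \rho_\pm=\frac{\eta\lambda|\Omega\pm2\lambda|}{ab}.
 \label{eq:rhodimer}
\end{equation}
The lower band cancels at $\lambda_*=b/\sqrt3$ \cite{YT}. Section~\ref{sec:general} applies with $N=0$ to the upper band and with $N=1$ to the lower band. In the regime \eqref{eq:regime}, each upper state therefore has one transition, within $C\eta b$ of $\lambda_+$. Each lower state has three, within $C\eta b$ of $\lambda_1,\lambda_2,\lambda_3$. With $u=r/\eta$, solving $\rho_\pm=1$ gives
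\begin{align}
 \lambda_{1,2}^2&=\frac{b^2}{6}\Bigl[1-4u\mp\sqrt{1-8u+4u^2}\Bigr],\nonumber\\
 \lambda_{+,3}^2&=\frac{b^2}{6}\Bigl[1+4u\mp\sqrt{1+8u+4u^2}\Bigr].
 \label{eq:edges}
\end{align}
The whole lower band recovers, and the half-width for each of its states is
\begin{equation}
 \frac{2a}{\sqrt3\,\eta}\bigl[1+O(\delta+u)\bigr].
\end{equation}
This proves the full-band recovery, the band selectivity, and the prefactor $2/\sqrt3$ that Ref.~\cite{YT} predicted by projection and observed numerically.

We can also determine where reentrance ends. Put $u_c=1-\sqrt3/2$. Fix an irrational $\beta$ and $0<\epsilon<1$, and let $r$ and $\eta$ be sufficiently small. If
\begin{equation}
 (1+\epsilon)\frac{\eta^2}{4}\le r\le(1-\epsilon)u_c\eta,
 \label{eq:yes}
\end{equation}
the entire spectrum is supercritical at some coupling below $\lambda_*$, and the entire lower band is subcritical at $\lambda_*$. If instead
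\begin{equation}
 r\le(1-\epsilon)\frac{\eta^2}{4}
 \quad\text{or}\quad r\ge(1+\epsilon)u_c\eta,
 \label{eq:no}
\end{equation}
every state has exactly one transition, so none is reentrant. At the lower threshold, the second harmonic localizes the band even at $\lambda_*$. At the upper threshold, the first localized interval closes. The proof is in Appendix~\ref{app:range}.

\section{Results at finite parameters}
\label{sec:finite}

The simulations of Ref.~\cite{YT} use the dimer chain with $r=10^{-3}$ and $\eta=10^{-2}$. The authors note that their estimates do not cover these values. Appendix~\ref{app:finite} carries out our bounds with explicit constants, using only hand arithmetic. It proves Table~\ref{tab} for every irrational $\beta$.

\begin{table}[h]
\caption{Type of every spectral energy of the dimer chain at $a/b=10^{-3}$ and $\eta=10^{-2}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
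$\lambda/b$&lower band&upper band\\ \hline
$(0,0.06]$&subcritical&subcritical\\
$[0.20,0.35]$&supercritical&supercritical\\
$[0.48,0.65]$&subcritical&supercritical\\
$[0.75,\infty)$&supercritical&supercritical
\end{tabular}
\end{ruledtabular}
\end{table}

The last three rows contain the couplings $0.275b$, $\lambda_*$, and $0.9b$ examined in that work. For comparison, Eq.~\eqref{eq:edges} places the recovery between about $0.426b$ and $0.678b$.

\section{Discussion}
\label{sec:discussion}

Raising $\lambda$ rotates the orbitals of a cell while it strengthens the modulation. In a dimer, the rotation can hide the modulation from only one orbital at a time. A modulation of highest tensor rank is hidden from all orbitals together, once for each positive zero of $P_{2N}$. Complete localization at one strength of a fixed potential is therefore compatible with purely absolutely continuous spectrum at a larger strength, and no model-independent bound limits the number of such reversals.

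The results have several limits. The constant $\delta_0$ depends on the cell, and we have evaluated constants only for the dimer. The minimal size $2N+1$ refers to first-order cancellation and does not exclude other mechanisms. The statements about exponents hold for all irrational frequencies, but point spectrum is proved only for almost every frequency. For scalar Schr\"odinger operators, localization at each Diophantine frequency was recently obtained \cite{GJ}. We have not extended that theorem to these chains, and we make no claim about the spectral type at critical energies.

\appendix

\section{Weak-bond expansion of the exponent}
\label{app:expansion}

Let $G(s)=(E-H_0-sW)^{-1}$. Suppose that, at some height $h$,
\begin{equation}
 \xi=a\sup_\theta\|G(\eta\lambda\cos(\theta+ih))\|<1 .
\end{equation}
Restrict the chain to $l$ cells and let $\mathcal G$ be the direct sum of the cell resolvents. Since $\|K\|\le1$, the matrix $E-H=\mathcal G^{-1}(1-a\mathcal GK)$ has an inverse bounded uniformly in $l$ and $\phi$.

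The product $\mathcal M_l$ has the form \eqref{eq:M}, with the determinants of the restricted chain and the denominator $(a\tau)^l$. By Cramer's rule and Jacobi's identity for minors, the ratios of its other entries to its upper-left entry are polynomials in the corner entries of that inverse. They are therefore bounded, and the upper-left entry determines the exponent. Expanding $\ln\det(1-a\mathcal GK)$ gives
\begin{align}
 L(E,h)&=\bigl\langle\ln|M_{11}(\theta+ih)|\bigr\rangle+\operatorname{Re}R,
 \label{eq:expansion}\\
 R&=-\sum_{j\ge1}\frac1{2j}\lim_{l\to\infty}\frac1l
 \bigl\langle\tr(a\mathcal GK)^{2j}\bigr\rangle .\nonumber
\end{align}
Odd powers have zero trace because $K$ changes the cell index by one. Each limit exists because all cells far from the ends contribute the same average. Since $K$ has rank less than $2l$, the $j$th trace is at most $2l\xi^{2j}$. This justifies exchanging the limit and the sum, and gives
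\begin{equation}
 |R|\le-\ln(1-\xi^2).
 \label{eq:R}
\end{equation}
Each term averages a periodic holomorphic function of $\phi+ih$. Hence $R$ is locally independent of $h$.

\section{Analytical bounds for the full chain}
\label{app:bounds}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$ and $W$. We fix a band $k$ and write $g=g_k$ and $\rho=\rho_k$.

\subsection{Position and motion of the energies}

Measure energies in units of $\Omega$, put $x=E/\Omega-(n-2k)$, and rotate each cell by $U_\alpha$. The Hamiltonian, measured from level $k$, becomes $Z-(n-2k)+V$, where
\begin{equation}
 V=\bigoplus_m\mu\cos\theta_m\,W_\alpha+r\cos\alpha\,K_\alpha,
 \quad\mu=\eta\sin\alpha,
\end{equation}
and $K_\alpha$ is the rotated bond operator. Both $V$ and $\partial_\alpha V$ have norm at most $C(\eta+r)$. The unperturbed part does not depend on $\alpha$. The min-max principle on finite chains therefore shows that the energy of each label obeys
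\begin{equation}
 |x_\nu(\alpha)-x_\nu(\alpha')|\le C(\eta+r)|\alpha-\alpha'| .
 \label{eq:lip}
\end{equation}

If $x$ is in band $k$, the Schur complement on the orbitals $|m,k\rangle$ is not invertible. The compression of $V$ to these orbitals has norm at most $\eta|g|+r$. The other levels are at distance at least two, so they contribute $O(\|V\|^2)$. Thus
\begin{equation}
 |x|\le\eta|g|+C(r+\eta^2).
 \label{eq:location}
\end{equation}

For a single cell and small complex $x$ and $s$, the same decomposition gives
\begin{gather}
 p(s)=\Pi\,[1+O(|x|+|s|)]\,f(s),\nonumber\\
 f(s)=x-gs+O(s^2),\qquad\|G(s)\|\le C/|f(s)|,
 \label{eq:schur}
\end{gather}
where $\Pi=\prod_{j\ne k}2(j-k)$ and $|\Pi|=2^nk!(n-k)!$. These bounds also hold for $\alpha$ in a bounded complex neighborhood of $[0,\pi/2]$, since $U_\alpha$ is entire. In the present units,
\begin{equation}
 M_{11}=\frac{p(\mu\cos\theta)}{r\,n!\cos^{n+1}\alpha}.
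 \label{eq:M11}
\end{equation}

\subsection{Slope-one branch away from cancellation}

Fix $\alpha_0\in(0,\pi/2)$ with $\gamma=|g(\alpha_0)|>0$, and assume that
\begin{equation}
 \chi=\eta/\gamma+r/\gamma^2
\end{equation}
is sufficiently small. No relation between $r$ and $\eta$ is needed here. Consider the complex domain
\begin{equation}
 \mathcal D:\quad|\alpha-\alpha_0|\le\kappa_1\gamma,\qquad
 |x|\le\kappa_3\gamma^2,
\end{equation}
and put $\sigma=\kappa_2\gamma$. Choose the constant $\kappa_1$ so that $|g(\alpha)-g(\alpha_0)|\le\gamma/2$ on $\mathcal D$. On the annulus $\sigma/2\le|s|\le2\sigma$, Eq.~\eqref{eq:schur} gives
\begin{equation}
 F(s):=\frac{p(s)}{-\Pi gs}=1+O(\kappa_2+\kappa_3/\kappa_2).
\end{equation}
Fix $\kappa_2$ and then $\kappa_3$ so small that $|F-1|\le1/2$ and $|f|\ge|gs|/2$. On the annulus we then have $\|G\|\le C/\gamma^2$.

For small $\chi$ we have $|\mu|\le\sigma$. At real $\alpha$, take the height $h=\ln(2\sigma/\mu)>0$. Then
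\begin{equation}
 s=\mu\cos(\theta+ih)=z+\frac{\mu^2}{4z},\qquad z=\sigma e^{-i\theta},
 \label{eq:contour}
\end{equation}
lies in the annulus, and $\langle\ln|s|\rangle=\ln\sigma=h+\ln(\mu/2)$. Appendix~\ref{app:expansion} applies with $\xi\le Cr/\gamma^2$. Equations~\eqref{eq:rho} and \eqref{eq:M11} now give
\begin{equation}
 L(E,h)=h+\ln\rho+\operatorname{Re}\Phi,\qquad
 \Phi=\langle\ln F\rangle+R .
\end{equation}
By Cauchy's theorem, $\Phi$ is unchanged by a small change of $h$. We have found a segment of slope one, so
\begin{equation}
 c_1=\ln\rho+\operatorname{Re}\Phi(x,\alpha)
\end{equation}
at all real points of $\mathcal D$ with $0<\alpha<\pi/2$.

The expression for $s$ in terms of $z$ continues $\Phi$ holomorphically to $\mathcal D$. The series for $R$ converges uniformly there, with $|R|\le Cr^2/\gamma^4$. To bound $\langle\ln F\rangle$, regard it at fixed $\alpha$ as a function of two independent variables, $x$ and $\mu^2$. It is holomorphic and bounded by $\ln2$ for $|x|\le\kappa_3\gamma^2$ and $|\mu^2|\le\sigma^2$.

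At $x=0$, $F$ is a polynomial in $s$ with $F(0)=1$, and $|F-1|\le1/2$ on the disk $|s|\le\sigma$ by the maximum principle. The mean value property shows that $\langle\ln F\rangle=0$ at $x=\mu=0$. The Schwarz lemma therefore yields
\begin{equation}
 |\Phi|\le C(|x|+\eta^2+r)/\gamma^2\quad\text{on }\mathcal D .
\end{equation}

By Eq.~\eqref{eq:location}, a spectral energy at $\alpha_0$ has $|x|\le C\chi\gamma^2$, well inside $\mathcal D$. At such a point, Cauchy's estimate gives $|\partial_\alpha\Phi|\le C\chi/\gamma$ and $|\partial_x\Phi|\le C/\gamma^2$. Combining this with Eq.~\eqref{eq:lip}, we obtain
\begin{align}
 |c_1-\ln\rho|&\le C\chi,\label{eq:value}\\
 \Bigl|\frac{\dd}{\dd\alpha}\bigl[c_1(E_\nu,\lambda)-\ln\rho\bigr]\Bigr|
 &\le\frac{C\chi}{|g|}.\label{eq:derivative}
\end{align}
The first bound holds at every spectral energy of the band. The function in the second is locally Lipschitz, and the bound holds at almost every $\alpha$ where $\chi$ is small.

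\subsection{Subcriticality near cancellation}

Let $\delta$ be small and suppose that
\begin{equation}
 |g|<\kappa_0\min\{1,r/\eta\},
 \label{eq:core}
\end{equation}
where $\kappa_0\le\min\{1,|w_k|/2\}$. Since $g(\pi/2)=w_k$, this forces $\cos\alpha\ge c$. Thus $\rho\le C\kappa_0$, and Eq.~\eqref{eq:location} gives $|x|\le Cr$.

Put $s_0=\min\{r/|g|,\sqrt r\}$. For $|s|\le s_0$, Eq.~\eqref{eq:schur} gives $|p(s)|\le Cr$, so all entries of $M$ are bounded by $C$. Also, $\mu/s_0\le\kappa_0+\sqrt\delta$. Evaluating Eq.~\eqref{eq:c1} at $h=\ln(s_0/\mu)\ge0$ gives
\begin{equation}
 e^{c_1}\le C(\kappa_0+\sqrt\delta).
\end{equation}
These constants do not depend on $\kappa_0$. We fix $\kappa_0$ so small that, for small $\delta$, Eq.~\eqref{eq:core} implies $\rho<1/4$ and $c_1<0$.

If Eq.~\eqref{eq:core} fails, then $\chi\le C(\eta+r+\eta^2/r)\le C\delta$, where we used $2\eta\le\delta$. Equation~\eqref{eq:value} then applies. The two cases prove Eq.~\eqref{eq:main}.

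\subsection{Counting the transitions}
\label{app:count}

Under the hypotheses of Sec.~\ref{sec:general}, $(r/\eta)\rho$ is the modulus of a fixed analytic function of $\alpha$. This function has simple zeros at $0$ and at $N$ interior points. It has no other zeros and diverges at $\pi/2$.

For small $r/\eta$, the set $1/2\le\rho\le2$ therefore consists of $2N+1$ intervals. One lies next to $\alpha=0$, and one lies on each side of each interior zero. On these intervals,
\begin{equation}
 |\partial_\alpha\ln\rho|\ge c\eta/r,\qquad|g|\ge cr/\eta .
\end{equation}
Outside them and at their endpoints, Eq.~\eqref{eq:main} shows that $c_1$ has the sign of $\ln\rho$. Inside, the right side of Eq.~\eqref{eq:derivative} is at most $C\delta\eta/r$. For small $\delta$, the intercept of each label is thus strictly monotone on each interval and vanishes there exactly once.

Finally, $c_1$ and $\ln\rho$ can differ in sign only where $|\ln\rho|\le C\delta$. This confines $\alpha$ to within $C\delta r/\eta\le C\eta$ of a solution of $\rho=1$, and proves Eq.~\eqref{eq:count}.

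\subsection{Range of reentrance for the dimer}
\label{app:range}

Constants may now depend on $\epsilon$. From Eq.~\eqref{eq:rho},
\begin{equation}
 \partial_\alpha\ln\rho=\cot\alpha+2\tan\alpha+g'/g .
 \label{eq:logder}
\end{equation}
In the upper band, $g\ge1$ and this derivative exceeds $2$. Equations~\eqref{eq:value} and \eqref{eq:derivative} give exactly one transition whenever $r$ and $\eta$ are small.

For the lower band, Eq.~\eqref{eq:edges} shows that $\rho_-$ has a single maximum on $(0,\lambda_*)$, of height $u_c\eta/r$. We also use Herman's bound \cite{Herman}, in the form derived in Ref.~\cite{YT}:
\begin{equation}
 L(E,0)\ge2\ln\frac{\lambda}{\lambda_H},\qquad
 \lambda_H=\frac{2\sqrt r}{\eta}\lambda_* .
 \label{eq:herman}
\end{equation}

Suppose that $r\ge(1+\epsilon)u_c\eta$. Then $\delta$ is small, and Eq.~\eqref{eq:main} gives $c_1<0$ for $\lambda\le\lambda_*$. Beyond $\lambda_*$ we have $|g|=2\sin\alpha-1$, and Eq.~\eqref{eq:logder} gives
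\begin{equation}
 |g|\,\partial_\alpha\ln\rho\ge
 \frac{2-2\sin\alpha+2\sin^2\alpha}{\cos\alpha}>1 .
\end{equation}
By Eq.~\eqref{eq:derivative}, $c_1$ increases strictly once $\rho\ge1/4$. There is exactly one transition.

Suppose that $r\le(1-\epsilon)\eta^2/4$. Then $\lambda_H\le\lambda'=\sqrt{1-\epsilon}\,\lambda_*$. On $(0,\lambda']$ we have $|g|\ge c$, so $\chi$ is small. Since $r/\eta$ is also small, the argument of Appendix~\ref{app:count} gives exactly one transition in this interval. Equation~\eqref{eq:herman} excludes later ones. This proves the statement under Eq.~\eqref{eq:no}.

Now assume Eq.~\eqref{eq:yes}. The maximum of $\rho_-$ occurs at a fixed angle, where $|g_\pm|\ge c$ and $\rho_+>\rho_-\ge1/(1-\epsilon)$. By Eq.~\eqref{eq:value}, both bands are supercritical there.

At $\lambda_*$, write a lower-band energy as $E=-\Omega+ay$. Equation~\eqref{eq:location} shows that $y$ is bounded. Suppose that some such energy fails to be subcritical along a sequence $r,\eta\to0$. Pass to a subsequence on which $y$ and $B=\eta^2/(4r)$ converge. Uniformly on each strip, $M$ tends to
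\begin{equation}
 \begin{pmatrix}
 -4y/\sqrt3-2B-2B\cos2\theta&1/\sqrt3\\-\sqrt3&0
 \end{pmatrix},
\end{equation}
with $B\le1/(1+\epsilon)$.

The limit depends only on $2\theta$, so its exponent has even slopes. For $B>0$ this exponent equals $\ln B+2h$ at large $h$, and for $B=0$ it is constant. Being nonnegative and convex, it is flat for $0\le h\le h_1=\frac12\ln(1+\epsilon)$. At a fixed irrational frequency, the exponent is continuous in the analytic cocycle \cite{AJS}. Hence $L(E,h_1)-L(E,0)\to0$ along the subsequence. But at a spectral energy that is not subcritical, the slope is at least one for all $h>0$, so this difference is at least $h_1$. The contradiction completes the proof.

\section{Explicit bounds at finite parameters}
\label{app:finite}

We return to the original units and set $b=1$, $a=10^{-3}$, and $\eta=10^{-2}$ in the dimer chain. By Eq.~\eqref{eq:herman}, we may assume $\lambda^2\le\lambda_H^2=40/3$. With $y=2\cos(\theta+ih)$,
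\begin{gather}
 M_{11}=d\pm Ay-By^2,\qquad d=(E^2-\Omega^2)/a,\nonumber\\
 A=10\lambda|E+2\lambda|,\qquad B=0.075\lambda^2 .
\end{gather}
Spectral energies lie within $0.03\lambda+a$ of $\pm\Omega$. For $1\le e^h\le20$, it follows that
\begin{equation}
 \|E-H_0-sW\|\le J:=2\Omega+0.331\lambda+0.001 .
\end{equation}
A $2\times2$ matrix has the same norm as its adjugate. Thus $a\|G\|\le J/|M_{11}|$, and also $|M_{12}|,|M_{21}|\le J$.

Every spectral energy is within $a$ of a cell level $s\pm\sqrt{1+(\lambda+2s)^2}$ at some real phase. At that phase $|M_{11}|\le J$, which gives
\begin{equation}
 |d-2B|\le J+2A+2B .
 \label{eq:d}
\end{equation}
In the lower band, Taylor's formula gives $|E+\Omega|\le a+\eta\lambda|g_-|+2\eta^2\lambda^2$. Therefore
\begin{equation}
 |A-\rho_-|\le0.01\lambda\,(1+\rho_-/\Omega+0.2\lambda^2).
 \label{eq:A}
\end{equation}

\subsection{Subcritical intervals}

Take $Y=e^h=13$. Bound $L(E,h)$ by half the logarithm of the mean squared Hilbert-Schmidt norm of $M$. Parseval's identity then gives
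\begin{align}
 e^{2c_1}\le{}&A^2(1+Y^{-4})+B^2(Y^2+Y^{-6})\nonumber\\
 &+\bigl[(d-2B)^2+2J^2+a^2\bigr]Y^{-2}.
\end{align}
If $A\le0.73$, $B\le0.032$, and $J\le2.61$, then by Eq.~\eqref{eq:d} the right side is below $0.534+0.174+0.183<1$.

These conditions hold in both bands for $\lambda\le0.06$, where $A\le0.68$. On $[0.48,0.65]$, the ratio $\rho_-$ is largest at an endpoint and is below $0.717$. Equation~\eqref{eq:A} then gives $A\le0.73$ in the lower band. The bounds on $B$ and $J$ hold for all $\lambda\le0.65$.

\subsection{Supercritical intervals}

Take $e^h=20$, so that $y$ traces an ellipse with $19.95\le|y|\le20.05$. Suppose that $J\le2A$ and $B\le tA$, with $t\le0.025$. Equation~\eqref{eq:d} gives $|d|\le4.1A$. On the ellipse the linear term dominates, and
\begin{equation}
 |M_{11}|\ge A(15.8-403t).
\end{equation}
By Rouch\'e's theorem, $M_{11}$ has one root $y_1$ inside the ellipse and one root $y_2$ outside. Both are real, so $|y_2|>|y_1|$. From $|y_1+y_2|=A/B$ and $|y_1y_2|=|d|/B$ we get $|y_1|\le2|d|/A\le8.2$ and $B|y_2|\ge A-8.2B$.

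Jensen's formula gives $\langle\ln|y-y_1|\rangle=h$. It also shows that $\langle\ln|y-y_2|\rangle$ is locally independent of $h$ and is at least $\ln(|y_2|-1)$. Equations~\eqref{eq:expansion} and \eqref{eq:R} thus give a segment of slope one, with
\begin{equation}
 e^{c_1}\ge A(1-9.2t)\Bigl[1-\frac4{(15.8-403t)^2}\Bigr].
\end{equation}
The right side exceeds $0.88A$ for $t=0.01$ and $0.67A$ for $t=0.025$.

In the upper band, for $\lambda\ge0.2$, we have $A\ge10\lambda(\Omega+1.9\lambda)>2$. The hypotheses hold with $t=0.01$, so $c_1>0$.

On $[0.2,0.35]$ and $[0.75,\lambda_H]$ we have $|\Omega-2\lambda|\ge0.25$. In the lower band, Eq.~\eqref{eq:A} then gives $A\ge0.975\rho_-$. On the first interval $\rho_-$ is smallest at an endpoint and exceeds $1.239$. Hence $A\ge1.2$, while $J\le2.24$ and $B\le0.0092$. Taking $t=0.01$ gives $e^{c_1}>1.05$. On the second interval $\Omega\le5\lambda/3$, so $A\ge3.25\lambda^2>1.8$ and $J\le3.68\lambda\le2A$. Taking $t=0.025$ gives $e^{c_1}>1.2$. This proves Table~\ref{tab}.

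\section{Spectral type}
\label{app:type}

\subsection{Absolute continuity}

The cocycle \eqref{eq:M} is homotopic to a constant and so has a rotation number $\varrho(E)$. Call $\varrho$ Diophantine with respect to $\beta$ if, for some $c,C>0$,
\begin{equation}
 \operatorname{dist}(2\varrho-j\beta,\mathbb Z)\ge c(1+|j|)^{-C}
 \quad\text{for all }j\in\mathbb Z .
\end{equation}
We use two theorems on analytic $\mathrm{SL}(2,\mathbb R)$ cocycles, both valid at every irrational frequency. First, a subcritical cocycle can be analytically conjugated arbitrarily close to a constant rotation, on a strip of fixed width \cite{ARC}. Second, a cocycle sufficiently close to a constant on a given strip is analytically conjugate to a cocycle of rotations, provided that $\varrho$ is Diophantine with respect to $\beta$. The required closeness does not depend on the Diophantine constants \cite{YZ}.

A conjugacy shifts $2\varrho$ by an integer multiple of $\beta$, which preserves the Diophantine property. At a subcritical energy with this property, all solutions are therefore bounded and none is subordinate. These energies carry no singular spectrum \cite{GP}.

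Oscillation theory gives $2\varrho=\pm(n+1)\mathcal N_\lambda$ modulo one \cite{DS}. Almost every number is Diophantine with respect to $\beta$, and $\mathcal N_\lambda$ is continuous. The remaining energies thus have zero density-of-states measure. That measure is the phase average of the spectral measures, so for almost every $\phi$ they have zero spectral measure. This proves statement (i).

\subsection{Localization}

We follow the method of Bourgain and Goldstein \cite{BG}. Fix $\phi$ and use the Hilbert-Schmidt norm. Constants may now depend on all fixed parameters. Let
\begin{equation}
 T_l(E,\theta)=\mathcal M_{2l}(E,\theta-2\pi\beta l),\qquad
 \epsilon_l=e^{-(\ln l)^2}.
\end{equation}
The function $\|T_l\|^2$ is a trigonometric polynomial of degree $O(l)$ in $\theta$.

\emph{Excluded frequencies.} Fix a rational $\Lambda>0$. Let $S_l$ be the set of pairs $(\beta,\theta)$, with $0\le\beta\le1$, for which
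\begin{equation}
 \|T_l(E',\theta)\|<e^{\Lambda l}\le\|T_l(E',\theta')\|
 \label{eq:S}
\end{equation}
for some $\theta'$ and $E'$. Here we require $|\theta'-\theta|\le\epsilon_l$, and $E'$ must be an eigenvalue of $H$ restricted to the cells $-j,\dots,j-1$ for some $1\le j\le l^2$.

For each $\beta$ there are $O(l^4)$ such eigenvalues. For each of them, $\theta$ must lie within $\epsilon_l$ of one of $O(l)$ roots. Hence $|S_l|=O(l^5\epsilon_l)$. For fixed $\theta$ and $j$, the conditions are a bounded number of polynomial relations of degree at most $l^C$. Their variables are $E'$ and the sines and cosines of $2\pi\beta$ and $\theta'$. The solution set has polynomially many components \cite{BPR}, and projection does not increase their number. Each section of $S_l$ at fixed $\theta$ thus consists of at most $l^{C_1}$ intervals, for some integer $C_1$.

Put $Q=l^{C_1+2}$. We bound the measure of the set of $\beta$ such that $(\beta,\theta_m)\in S_l$ for some $Q\le m\le4Q$. Substituting $m\beta=y+i$, with $0\le y<1$ and integer $0\le i<m$, bounds it by
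\begin{equation}
 \int_0^1\dd y\sum_{m=Q}^{4Q}\frac1m\,
 \#\Bigl\{i:\frac{y+i}{m}\in S_l^y\Bigr\},
\end{equation}
where $S_l^y$ is the section at $\theta=\phi+2\pi y$.

Let $\omega=|S_l|^{1/2}$. Discard those $y$ with $|S_l^y|>\omega$, or with $\operatorname{dist}(jy,\mathbb Z)\le16Q^2\omega$ for some $1\le j\le3Q$. They have measure $O(Q^3\omega)$, and the integrand is $O(Q)$. For the other $y$, the points $(y+i)/m$ are more than $\omega$ apart, so each interval of $S_l^y$ contains at most one. The integral is therefore at most $l^{-2}+O(Q^4\omega)$, which is summable in $l$. Negative $m$ is treated in the same way. By the Borel-Cantelli lemma, almost every $\beta$ satisfies
\begin{equation}
 (\beta,\theta_m)\notin S_l\qquad\text{for }Q\le|m|\le4Q,
 \label{eq:excluded}
\end{equation}
for each rational $\Lambda$ and all large $l$. Fix such a $\beta$ that is also Diophantine.

\emph{Decay.} For spectrally almost every $E$ there is a nonzero real solution with $\|v_m\|\le C(1+|m|)$. Suppose that $L=L(E,0)>0$, and choose $1.8L<\Lambda<1.9L$. We use two standard facts. Unique ergodicity gives $\|\mathcal M_l\|\le Ce^{1.01Ll}$ at every phase \cite{Furman}. The large deviation theorem for analytic cocycles \cite{BG,DK} shows that, for large $l$, the set
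\begin{equation}
 \mathcal B_l=\{\theta:\|T_l(E,\theta)\|<2e^{\Lambda l}\}
\end{equation}
has measure at most $e^{-l^c}<\epsilon_l$.

For $A_1,A_2\in\mathrm{SL}(2,\mathbb R)$ and any vector $v$,
\begin{equation}
 \|A_2A_1\|\,\|v\|\le\|A_1\|\,\|A_2v\|+\|A_2\|\,\|A_1^{-1}v\| .
\end{equation}
To see this, insert the projections on $v$ and $v^\perp$ between the factors and use $\|A_1^Tv^\perp\|=\|A_1^{-1}v\|$. Apply the inequality to the two halves of $T_l$. For large $l$, whenever $\|T_l(E,\theta_m)\|\ge e^{\Lambda l}/2$, we obtain
\begin{equation}
 \|v_m\|\le e^{-0.7Ll}\max_\pm\|v_{m\pm l}\| .
 \label{eq:contract}
\end{equation}

The set $\mathcal B_l$ consists of $O(l)$ arcs. Since $\beta$ is Diophantine, each arc contains at most one $\theta_m$ with $|m|\le l^2$. Equation~\eqref{eq:contract} therefore holds at both $m=\pm j$ for some $1\le j\le l^2$. Truncating the solution there, and using $v_0\ne0$, shows that the restricted chain has an eigenvalue $E'$ with $|E-E'|\le e^{-0.6Ll}$. Expanding the product at $E'$ about the one at $E$ gives, at every phase,
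\begin{equation}
 \|T_l(E')-T_l(E)\|\le Cl\,e^{1.42Ll}\le e^{\Lambda l}/2 .
 \label{eq:stable}
\end{equation}

Every phase has a point $\theta'\notin\mathcal B_l$ within distance $\epsilon_l$. By Eq.~\eqref{eq:stable}, this point satisfies the right inequality in Eq.~\eqref{eq:S}. For $Q\le|m|\le4Q$, Eq.~\eqref{eq:excluded} then forces $\|T_l(E',\theta_m)\|\ge e^{\Lambda l}$. Using Eq.~\eqref{eq:stable} again, Eq.~\eqref{eq:contract} holds throughout this range. Iterating it $Q/l$ times gives
\begin{equation}
 \|v_m\|\le CQe^{-0.7LQ}\le e^{-L|m|/5}
\end{equation}
for $2Q\le|m|\le3Q$. As $l$ grows, these ranges cover all large $|m|$. Thus spectrally almost every energy with $L>0$ is an eigenvalue with an exponentially decaying eigenfunction. This proves statement (ii).

\end{document}
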